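\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\meta}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\begin{center}
\rule{13.5cm}{1.5pt}\vspace{0.4cm}

\textbf{\Large On the embeddedness of nonnegatively curved\\[2mm] hypersurfaces in $\Hy^{n+1}$}

\vspace{0.3cm}\rule{13.5cm}{1.5pt}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Bonini, Ma and Qing, conjectured by Alexander and Currier, that a complete immersed hypersurface of nonnegative sectional curvature in hyperbolic space is properly embedded unless it covers an equidistant surface in $\Hy^3$. One pointwise estimate for the Schwarzian derivative of the hyperbolic Gauss map handles all dimensions.
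\end{abstract}

\section{Introduction}

Let $\phi:M^n\to\Hy^{n+1}$, $n\ge2$, be a smooth immersion of a connected manifold, with principal curvatures $\kappa_1,\dots,\kappa_n$. For a suitable choice of normal, each of the following conditions implies the one before it:
\begin{itemize}
\item strict convexity: all $\kappa_i>0$;
\item nonnegative sectional curvature: $\kappa_i\kappa_j\ge1$ whenever $i\ne j$;
\item horospherical convexity: all $\kappa_i\ge1$.
\end{itemize}
The first condition forces a compact hypersurface to be embedded, by the version of Hadamard's theorem due to do Carmo and Warner \cite{dCW}. It does not suffice for complete hypersurfaces \cite{Eps2}, whereas the third condition does \cite{Cu}.

The second condition is the borderline one. The surface at a fixed distance from a geodesic line in $\Hy^3$, called an \emph{equidistant surface}, is a flat cylinder, so its coverings are complete flat immersions. Volkov and Vladimirova \cite{VV} showed that these and the horospheres are the only complete flat surfaces. Epstein \cite{Eps2} and Alexander and Currier \cite{AC1,AC2} determined the asymptotic boundaries of embedded nonnegatively curved hypersurfaces (see \cite{BMQ2} for nonnegative Ricci curvature). The following statement was conjectured in \cite{AC2} and proved by Bonini, Ma and Qing \cite{BMQ}.

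\begin{maintheorem}
Let $\phi:M^n\to\Hy^{n+1}$, $n\ge2$, be a complete immersed hypersurface with nonnegative sectional curvature. Then either $\phi$ is a proper embedding, or $n=2$ and $\phi$ is a covering map onto an equidistant surface.
\end{maintheorem}

The proof in \cite{BMQ}, the only complete one we know of, consists of two separate arguments. For $n\ge3$ it uses the injectivity theorem of Schoen and Yau \cite{SY}, a dimension estimate of Zhu \cite{Zhu}, the splitting theorem, an embedding theorem for the normal flow, and the rigidity theorem of \cite{AC1}. For $n=2$ it finds the asymptotics of a conformal factor from results of Huber, Taliaferro, Li--Schoen and Croke--Karcher. It then applies elliptic estimates, an $L^p$ Liouville theorem and Epstein's embedding theorem.

Our proof needs none of these results. Its inputs are the Hopf--Rinow theorem and textbook facts about one complex variable: uniformization, the Schwarz--Pick lemma, the area theorem, and Liouville's theorem for subharmonic functions. The idea is easiest to see for a surface uniformized by $\C$. Let $F$ be the Gauss map, $S_F$ its Schwarzian derivative, and $e^{2u}|dz|^2$ the horospherical metric. By convexity, $F$ has inverse branches on round discs of a definite size, and this gives
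\[
|S_F|\le\tfrac32\,e^{2u}.
\]
By the curvature assumption, $\log|S_F|-2u$ is subharmonic. It is therefore constant, which leaves only M\"obius maps and exponentials. In higher dimensions the same argument applies over every round $2$-sphere at infinity, and it shows that the Gauss map is injective.

Several ingredients come from earlier work. The horospherical metric and the formulas in Lemma \ref{support} go back to Epstein \cite{Eps1} and Espinar, G\'alvez and Mira \cite{EGM}. Subharmonicity on $2$-planes was exploited by Alexander and Currier \cite{AC1}, for the height function of an embedded hypersurface. Lemma \ref{rays} and Corollary \ref{branch} are standard in the theory of M\"obius structures and hyperbolic ends; compare \cite{KP}, \cite[Proposition 2.4]{BBB} and \cite[Theorem 1.2.2]{Sm}. The tensor $P_0$ that is shown to vanish in \cite{BMQ} is essentially $S_F$. Our use of Liouville's theorem resembles the treatment of the Hopf differential by Klotz and Osserman \cite{KO}. What we add is the observation that the pointwise bound above makes all asymptotic analysis unnecessary, and the reduction of higher dimensions to it. All the geometric lemmas are proved below.

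In Section \ref{Sect:Gauss} we show that $\phi$ is a proper embedding whenever its Gauss map is injective. Section \ref{Sect:Slices} describes the Gauss map over round $2$-spheres. The Main Theorem follows in Section \ref{Sect:High} for $n\ge3$ and in Section \ref{Sect:Surf} for $n=2$.

\section{Hyperbolic Gauss Maps and Geodesic Rays}\label{Sect:Gauss}

We regard $\Hy^{n+1}$ as the hyperboloid $\{\meta vv=-1,\ v_0>0\}$ in Minkowski space $\R^{1,n+1}$. For $v_0>0$ put $[v]=(v_1,\dots,v_{n+1})/v_0$. This identifies $\Hy^{n+1}$ with the open unit ball, and sends null vectors to the sphere at infinity $\Sp^n$. We identify $\Sp^n$ with $\R^n\cup\{\infty\}$ by $y=[\xi(y)]$ and $\infty=[\omega]$, where
\[
\xi(y)=\Big(\frac{1+|y|^2}2,\ y,\ \frac{1-|y|^2}2\Big),\qquad\omega=(1,0,-1).
\]
The null vectors $\xi,\omega$ satisfy $\meta\xi\omega=-1$. The partial derivatives $\xi_1,\dots,\xi_n$ are orthonormal and orthogonal to $\xi$ and $\omega$, and $\xi_{ij}=\delta_{ij}\,\omega$. Every M\"obius transformation of $\Sp^n$ is induced by an isometry of $\Hy^{n+1}$, and we compose $\phi$ with such isometries freely.

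From now on $\phi$ is as in the Main Theorem, with induced metric $g$. By the Gauss equation $\kappa_i\kappa_j\ge1$ for $i\neq j$, so the second fundamental form is definite. Hence there is a unique unit normal field $\nu$ for which $d\nu=d\phi\circ A$ with $A$ positive definite. The eigenvalues of $A$ are the $\kappa_i$.

\begin{definition}[cf. \cite{Eps1,EGM}]
Let $\psi=\phi+\nu$. The hyperbolic Gauss map is $G=[\psi]:M\to\Sp^n$, and the horospherical metric is $h=\meta{d\psi}{d\psi}$.
\end{definition}

Since $d\psi=d\phi\circ(I+A)$ and $\psi=\psi_0\,(1,G)$, we have
\begin{equation}\label{h}
h=g\big((I+A)\,\cdot\,,(I+A)\,\cdot\,\big)=\psi_0^2\,G^*g_{\Sp^n}.
\end{equation}
Thus $h\ge g$ is complete and $G$ is a conformal local diffeomorphism. Where $G\ne\infty$ we use $y=G$ as local coordinates on $M$ and define $r>0$ by $\xi=r\psi$. Then $h=r^{-2}|dy|^2$.

\begin{lemma}\label{support}
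In these coordinates,
\begin{equation}\label{envelope}
\phi=\frac{1+|\nabla r|^2}{2r}\,\xi+r\,\omega-\sum_ir_i\,\xi_i
\end{equation}
and $(\partial_1^2+\partial_2^2)\log r\ge0$.
\end{lemma}

\begin{proof}
We have $\meta\phi\xi=-r$ and $\meta{\phi_i}\xi=0$, hence $\meta\phi{\xi_i}=-r_i$. Together with $\meta\phi\phi=-1$, this gives \eqref{envelope}. Differentiating once more gives $r_{ii}=-\meta\phi\omega-r\meta{\phi_i}{\psi_i}$. By \eqref{h} and \eqref{envelope}, this reads
\[
r\,r_{ii}=\tfrac12(1+|\nabla r|^2)-h\big((I+A)^{-1}X_i,X_i\big),
\]
where the vectors $X_i=r\partial_i$ are $h$-orthonormal. The operator $(I+A)^{-1}$ is $h$-symmetric, so its trace over a $2$-plane is at most the sum of its two largest eigenvalues. The inequality $\kappa_i\kappa_j\ge1$ says precisely that $\frac1{1+\kappa_i}+\frac1{1+\kappa_j}\le1$. Therefore $r(r_{11}+r_{22})\ge|\nabla r|^2\ge r_1^2+r_2^2$, as claimed.
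\end{proof}

The rest of this section uses only completeness and $A>0$. Consider
\[
E(x,\tau)=[\phi(x)+\tau\nu(x)],\qquad\text{so that}\quad E(\cdot,0)=[\phi],\quad E(\cdot,1)=G.
\]
Since $I+\tau A$ is invertible for $\tau\ge0$, the map $E$ is a local diffeomorphism on a neighborhood of $M\times[0,1]$ in $M\times\R$. Recall that two lifts of a path through a local diffeomorphism coincide if they agree at one time.

\begin{lemma}\label{rays}
Let $w$ be a unit tangent vector of $\Hy^{n+1}$ at $\phi(x)$ with $\meta w{\nu(x)}\ge0$. Then the closed ray $\lambda\mapsto[\phi(x)+\lambda w]$, $0\le\lambda\le1$, lifts through $E$ to a path that starts at $(x,0)$ and ends on $M\times\{1\}$.
\end{lemma}

\begin{proof}
Let $\gamma(s)$ be the ray parametrized by arclength, so that $\lambda=\tanh s$. Let $(x(s),\tanh t(s))$, $0\le s<\ell$, be its maximal lift from $(x,0)$. Then $\gamma=\cosh t\,\phi+\sinh t\,\nu$. With $\mu=\sinh t\,\phi+\cosh t\,\nu$ we have
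\begin{align*}
\gamma'&=t'\mu+d\phi\big((\cosh t\,I+\sinh t\,A)x'\big),\\
\mu'&=t'\gamma+d\phi\big((\sinh t\,I+\cosh t\,A)x'\big).
\end{align*}
Thus $t'=\meta{\gamma'}\mu$. As $\gamma''=\gamma$ is orthogonal to $\mu$, we get $t''=\meta{\gamma'}{\mu'}$. Using $A>0$ and $|\gamma'|=1$, we conclude that
\[
t''\ge0\quad\text{and}\quad|x'|_g\le\frac1{\cosh t}\qquad\text{whenever }t\ge0.
\]
Now $t(0)=0$ and $t'(0)=\meta w{\nu(x)}\ge0$. If $t'(0)=0$, then $|x'(0)|_g=1$ and $t''(0)=g(x',Ax')>0$. So $t$ and $t'$ are positive for small $s>0$. By convexity they stay positive, and $t'$ is nondecreasing.

We have $|x'|_g\le1$ and $|t'|\le1$, and $M$ is complete. If $\ell$ were finite, the lift would therefore converge and could be continued. Hence $\ell=\infty$. Finally, $t$ grows at least linearly, so $\int_0^\infty|x'|_g\,ds<\infty$ and the lift converges to a point of $M\times\{1\}$.
\end{proof}

The tangent hyperplane at $x$ cuts out the open round ball
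\[
D_x=\{[v]\in\Sp^n:\meta v{\nu(x)}>0\},
\]
which contains $G(x)$.

\begin{corollary}\label{branch}
There is a smooth map $\sigma_x:D_x\to M$ with $G\circ\sigma_x=\mathrm{id}$ and $\sigma_x(G(x))=x$.
\end{corollary}

\begin{proof}
A point of $D_x$ is $[\phi(x)+w]$ for a unique unit tangent vector $w$ with $\meta w{\nu(x)}>0$. Let $\sigma_x$ send it to the $M$-component of the endpoint of the lift in Lemma \ref{rays}. Each lift is covered by finitely many open sets on which $E$ is a diffeomorphism, so nearby rays have nearby lifts. Thus $\sigma_x$ is a continuous, hence smooth, right inverse of $G$. For $w=\nu(x)$ the lift is $\lambda\mapsto(x,\lambda)$.
\end{proof}

\begin{corollary}\label{embedded}
If $G$ is injective, then $\phi$ is a proper embedding.
\end{corollary}

\begin{proof}
Suppose $\phi(x)=\phi(\tilde x)$. As $n\ge2$, some unit tangent vector $w$ at this point is orthogonal to both $\nu(x)$ and $\nu(\tilde x)$. The closed ray in the direction $w$ lifts from $(x,0)$ and from $(\tilde x,0)$. Since $G$ is injective, the two lifts have the same endpoint. So they coincide, and $x=\tilde x$.

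For properness, let $\phi(x_k)$ be bounded. Along a subsequence, $\phi(x_k)\to p$ and $\nu(x_k)\to v$, so $G(x_k)\to q=[p+v]$. Since $\meta{p+v}{\nu(x_k)}\to1$, we have $q\in D_{x_k}\subset G(M)$ for large $k$. As $G$ is a homeomorphism onto its image, $x_k\to G^{-1}(q)$. Thus $\phi$ is a proper injective immersion.
\end{proof}

\section{The Gauss Map over Round 2-Spheres}\label{Sect:Slices}

The Schwarzian derivative $S_f=(f''/f')'-\frac12(f''/f')^2$ of a locally injective meromorphic function is holomorphic. It vanishes identically exactly when $f$ is M\"obius, and it satisfies $S_{F\circ f}=(S_F\circ f)\,f'^2+S_f$. Two such functions on a domain have the same Schwarzian exactly when they differ by postcomposition with a M\"obius map. Let $\D$ be the unit disc.

\begin{theorem}[Kraus; see \cite{Ne}]\label{kraus}
If $f:\D\to\C$ is holomorphic and injective, then $|S_f(0)|\le6$.
\end{theorem}

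Indeed, for $f=\zeta+a_2\zeta^2+a_3\zeta^3+\cdots$ one has $S_f(0)=6(a_3-a_2^2)$, and the area theorem applied to $1/f(1/\zeta)$ gives $|a_3-a_2^2|\le1$.

\begin{definition}
A slice over a round $2$-sphere $\Sigma\subset\Sp^n$ is a connected component $N$ of $G^{-1}(\Sigma)$. Its omitted set is $Z=\Sigma\setminus G(N)$.
\end{definition}

When $n=2$ the only slice is $M$. In general $N$ is a surface that is closed as a subset of $M$, so $h|_N$ is complete. We identify $\Sigma$ with $\hat\C$ by a M\"obius map, and give $N$ the complex structure for which $G$ is holomorphic. Then $h|_N$ is a conformal metric.

The metric $h|_N$ has nonnegative curvature. To see this at $x\in N$, move $\Sigma$ to the extended $y_1y_2$-plane with $G(x)\ne\infty$. Then $h|_N=r^{-2}(dy_1^2+dy_2^2)$, and Lemma \ref{support} applies.

\begin{lemma}\label{disc}
For every $x\in N$ there is a holomorphic map $f:\D\to N$ such that $f(0)=x$, the map $G\circ f$ is M\"obius, and $f^*h=4|d\zeta|^2$ at $\zeta=0$.
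\end{lemma}

\begin{proof}
After an isometry, $\phi(x)=(1,0,0)$ and $\nu(x)=(0,0,-1)$. Then $\psi_0(x)=1$, $G(x)=\infty$ and $D_x=\{|y|>1\}\cup\{\infty\}$. After a rotation of $\R^n=\C\times\R^{n-2}$, we have $\Sigma=(\C\times\{b\})\cup\{\infty\}$. The map $m(\zeta)=(1/\zeta,b)$ sends $\D$ into $\Sigma\cap D_x$. Since $g_{\Sp^n}=4|dy|^2/(1+|y|^2)^2$,
\[
m^*g_{\Sp^n}=\frac{4|d\zeta|^2}{\big(1+(1+|b|^2)|\zeta|^2\big)^2}.
\]
By \eqref{h}, the map $f=\sigma_x\circ m$ has the required properties, after replacing $\zeta$ by $\bar\zeta$ if the orientation demands it.
\end{proof}

The next statement is the heart of the proof.

\begin{proposition}\label{key}
For every slice $N$, the omitted set $Z$ has at most two points, and $G:N\to\Sigma\setminus Z$ is a covering map. If $Z=\{0,\infty\}$, then $h|_N$ is a constant multiple of $|dG|^2/|G|^2$.
\end{proposition}

\begin{proof}
Let $\pi:U\to N$ be the universal covering, where $U$ is $\hat\C$, $\C$ or $\D$, and put $F=G\circ\pi$. If $U=\hat\C$, then $F$ is an unbranched self-covering of the sphere, hence M\"obius.

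Otherwise write $\pi^*h=e^{2u}|dz|^2$. The curvature is nonnegative, so $u$ is superharmonic. Given $z\in U$, we lift the disc of Lemma \ref{disc} at $\pi(z)$ to a holomorphic map $f:\D\to U$ with
\begin{equation}\label{f}
f(0)=z,\qquad|f'(0)|=2e^{-u(z)},\qquad F\circ f\ \text{M\"obius}.
\end{equation}
In particular $f$ is injective.

If $U=\D$, the Schwarz--Pick lemma gives $2e^{-u(z)}\le1-|z|^2$. Then $u\to+\infty$ as $|z|\to1$, which contradicts the minimum principle.

So $U=\C$. By \eqref{f} and the chain rule, $S_F(z)f'(0)^2+S_f(0)=0$. Theorem \ref{kraus} now gives
\[
|S_F(z)|\le\tfrac32\,e^{2u(z)}\qquad\text{for all }z\in\C.
\]
Suppose $F$ is not M\"obius. Then $\log|S_F|-2u$ is subharmonic and bounded above on $\C$, hence constant by Liouville's theorem \cite[Section 2.3]{Ra}. So $S_F$ has no zeros, $u$ is harmonic, and $e^{2u}|dz|^2$ is a complete flat metric on $\C$. An orientation preserving isometry from it onto the Euclidean plane is a holomorphic bijection of $\C$, hence affine. Therefore $u$ is constant, and so is $S_F$. Write $S_F=-k^2/2$ with $k\ne0$. This is the Schwarzian of $e^{kz}$, so $F$ is $e^{kz}$ followed by a M\"obius map.

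In every case $F$ is a covering map onto the complement of at most two points. Since $\pi$ is a covering map, the same is true of $G|_N$. If $Z=\{0,\infty\}$, then $F=Ce^{\pm kz}$ and $u$ is constant, which gives the last assertion.
\end{proof}

\section{Embeddedness in Dimensions $n\ge3$}\label{Sect:High}

\begin{proof}[Proof of the Main Theorem for $n\ge3$]
By Corollary \ref{embedded} it suffices to show that $G$ is injective. Among all slices over all round $2$-spheres, choose a slice $N$, over $\Sigma$, whose omitted set $Z$ has the most points. Fix $x_0\in N$. After a M\"obius transformation, $\Sigma$ is the extended $y_1y_2$-plane, $G(x_0)=e_1=(1,0,\dots,0)$, and $Z$ is $\emptyset$, $\{\infty\}$ or $\{0,\infty\}$. In these three cases we give $\Omega=\Sp^n\setminus Z$ the complete metric
\[
g_0=g_{\Sp^n},\qquad g_0=|dy|^2,\qquad g_0=|dy|^2/|y|^2,
\]
respectively. We claim that every geodesic $\gamma:[0,\infty)\to(\Omega,g_0)$ starting at $e_1$ lifts through $G$ from $x_0$.

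Choose a linear $2$-plane $\Pi$ containing $e_1$ and $\gamma'(0)$. Reflection in $\Pi$ is an isometry of $g_0$ that fixes these initial data, so $\gamma$ lies in $\Sigma'=\Pi\cup\{\infty\}$. Let $N'$ be the slice over $\Sigma'$ through $x_0$, with omitted set $Z'$.

Let $q\in Z$, and let $J$ be the arc of the positive $y_1$-axis from $e_1$ to $q$, with $q$ excluded. By Proposition \ref{key}, $J$ lifts to $N$ from $x_0$. This lift is connected and lies over $\Sigma'$, so it lies in $N'$, and $J$ avoids $Z'$. If $q\notin Z'$, then Proposition \ref{key}, applied to $N'$, extends the lift to the closed arc $J\cup\{q\}$. Its endpoint lies over $q$ and belongs to the closed set $N$, contrary to $q\in Z$. Hence $Z\subset Z'$, and $Z=Z'$ by maximality. So $N'$ covers $\Sigma'\setminus Z$, which contains $\gamma$. This proves the claim.

The set $M_0=G^{-1}(\Omega)$ is the complement of a closed discrete subset of $M$, so it is connected. By the claim, all geodesics of $(M_0,G^*g_0)$ starting at $x_0$ are defined for all time. By the Hopf--Rinow theorem $(M_0,G^*g_0)$ is complete, so the local isometry $G:M_0\to\Omega$ is a covering map. As $n\ge3$, the domain $\Omega$ is simply connected, and $G$ is injective on $M_0$.

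Finally, if two points of $M$ had the same image, then disjoint neighborhoods of them would map onto the same open set. That set meets $\Omega$, which contradicts injectivity on $M_0$. So $G$ is injective.
\end{proof}

\section{Embeddedness in Dimension 2}\label{Sect:Surf}

\begin{proof}[Proof of the Main Theorem for $n=2$]
Apply Proposition \ref{key} to $N=M$. If $Z$ has at most one point, then $\Sp^2\setminus Z$ is simply connected. So $G$ is injective, and $\phi$ is a proper embedding by Corollary \ref{embedded}.

Otherwise we may assume $Z=\{0,\infty\}$. Then $G$ is a covering map onto $\R^2\setminus\{0\}$, and $r=e^{-a}|y|$ for a constant $a$. Write $y=e^s\theta$ with $\theta\in\Sp^1$. Substituting in \eqref{envelope} gives $\phi=\Phi\circ G$, where
\[
\Phi(e^s\theta)=(\cosh a\cosh s,\ \sinh a\;\theta,\ -\cosh a\sinh s).
\]
Since $\phi$ is an immersion, $a\ne0$. So $\Phi$ is a diffeomorphism of $\R^2\setminus\{0\}$ onto the surface at distance $|a|$ from the geodesic $s\mapsto(\cosh s,0,0,-\sinh s)$. Hence $\phi$ is a covering map onto this equidistant surface.
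\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{AC1} S. Alexander and R. J. Currier, \emph{Nonnegatively curved hypersurfaces of hyperbolic space and subharmonic functions}, J. London Math. Soc. (2) \textbf{41} (1990), 347--360.

\bibitem{AC2} S. Alexander and R. J. Currier, \emph{Hypersurfaces and nonnegative curvature}, Proc. Sympos. Pure Math. \textbf{54}, Part 3 (1993), 37--44.

\bibitem{BMQ} V. Bonini, S. Ma and J. Qing, \emph{On nonnegatively curved hypersurfaces in $\Hy^{n+1}$}, Math. Ann. \textbf{372} (2018), 1103--1120; arXiv:1603.03862.

\bibitem{BMQ2} V. Bonini, S. Ma and J. Qing, \emph{Hypersurfaces with nonnegative Ricci curvature in hyperbolic space}, arXiv:1709.00091.

\bibitem{BBB} M. Bridgeman, J. Brock and K. Bromberg, \emph{Schwarzian derivatives, projective structures, and the Weil--Petersson gradient flow for renormalized volume}, Duke Math. J. \textbf{168} (2019), 867--896; numbering as in arXiv:1704.06021.

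\bibitem{Cu} R. J. Currier, \emph{On hypersurfaces of hyperbolic space infinitesimally supported by horospheres}, Trans. Amer. Math. Soc. \textbf{313} (1989), 419--431.

\bibitem{dCW} M. P. do Carmo and F. W. Warner, \emph{Rigidity and convexity of hypersurfaces in spheres}, J. Differential Geom. \textbf{4} (1970), 133--144.

\bibitem{Eps1} C. L. Epstein, \emph{Envelopes of horospheres and Weingarten surfaces in hyperbolic 3-space}, unpublished manuscript (1986).

\bibitem{Eps2} C. L. Epstein, \emph{The asymptotic boundary of a surface imbedded in $\Hy^3$ with nonnegative curvature}, Michigan Math. J. \textbf{34} (1987), 227--239.

\bibitem{EGM} J. M. Espinar, J. A. G\'alvez and P. Mira, \emph{Hypersurfaces in $\Hy^{n+1}$ and conformally invariant equations: the generalized Christoffel and Nirenberg problems}, J. Eur. Math. Soc. \textbf{11} (2009), 903--939.

\bibitem{KO} T. Klotz and R. Osserman, \emph{Complete surfaces in $E^3$ with constant mean curvature}, Comment. Math. Helv. \textbf{41} (1966/67), 313--318.

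\bibitem{KP} R. S. Kulkarni and U. Pinkall, \emph{A canonical metric for M\"obius structures and its applications}, Math. Z. \textbf{216} (1994), 89--129.

\bibitem{Ne} Z. Nehari, \emph{The Schwarzian derivative and schlicht functions}, Bull. Amer. Math. Soc. \textbf{55} (1949), 545--551.

\bibitem{Ra} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{Conformally flat manifolds, Kleinian groups and scalar curvature}, Invent. Math. \textbf{92} (1988), 47--71.

\bibitem{Sm} G. Smith, \emph{M\"obius structures, hyperbolic ends and $k$-surfaces in hyperbolic space}, arXiv:2104.03181.

\bibitem{VV} Yu. A. Volkov and S. M. Vladimirova, \emph{Isometric immersions of the Euclidean plane in Lobachevskii space}, Math. Notes \textbf{10} (1971), 619--622.

\bibitem{Zhu} S. Zhu, \emph{The classification of complete locally conformally flat manifolds of nonnegative Ricci curvature}, Pacific J. Math. \textbf{163} (1994), 189--199.

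\end{thebibliography}

\end{document}
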